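\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Fixpoints of Polynomials of Polynomials by Mendler Iteration}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Categorical semantics}
\keywords{containers, polynomial functors, initial algebras, terminal coalgebras}

\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cW{\mathcal{W}}
\newcommand\cM{\mathcal{M}}
\newcommand\bbN{\mathbb{N}}
\newcommand\Ninfty{\mathbb{N}_\infty}
\newcommand\Cont{\mathsf{Cont}}
\newcommand\Set{\mathsf{Set}}
\newcommand\shape{\mathsf{shape}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\id{\mathrm{id}}
\newcommand\op{\mathrm{op}}

\begin{document}
\maketitle

\begin{abstract}
In their study of operators on Weihrauch problems, Pradic and Price show that
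a fibred polynomial endofunctor of a category of containers has an initial
algebra, a terminal coalgebra and a third fixpoint $\zeta$. We give a short
proof of all three claims. Once the map on shapes is known, the equation
defining a homomorphism is a recursion in the style of Mendler, so the Yoneda
lemma gives it exactly one solution. The proof needs no chase of pullbacks and
no theory of fibrations. It also shows that the endofunctor need not preserve
cartesian morphisms.
\end{abstract}

\section{Introduction}

\subsection{Containers and their three fixpoints}

A container in a category $\cC$ is an internal family $(A_i)_{i : I}$, and $I$
is its shape. One may read it as a problem in which $A_i$ collects the answers
to the question $i$. Morphisms then behave like reductions, sending questions
forward and answers backward. Several ways of repeating a problem, in parallel
or in sequence, are fixpoints of endofunctors of the resulting category
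$\Cont(\cC)$.

Pradic and Price~\cite{PP26} single out the \emph{fibred polynomial}
endofunctors. Such an $F$ acts on shapes by a polynomial functor $F_0$, and it
acts polynomially on the families of any given shape. Their main theorem
provides three fixpoints $\mu F$, $\nu F$ and $\zeta F$. Each is obtained from
a fixpoint $K$ of $F_0$ followed by a fixpoint in the slice $\cC/K$
(\Cref{fig:recipe}). These objects are easy to define. The work lies in the
universal properties of $\mu F$ and $\nu F$, which range over containers of
every shape.

\begin{figure}[ht]
\centering
\begin{tabular}{|c||c|c|}
\hline
Fixpoint & First step, in $\cC$ & Second step, in $\cC/K$ \\
\hline\hline
$\mu F$ & initial algebra & terminal coalgebra \\
\hline
$\nu F$ & terminal coalgebra & initial algebra \\
\hline
$\zeta F$ & terminal coalgebra & terminal coalgebra \\
\hline
\end{tabular}
\caption{The three constructions of~\cite{PP26}.}
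\label{fig:recipe}
\end{figure}

\subsection{Homomorphisms as recursive definitions}

We keep these constructions and simplify their verification. A homomorphism $f$
from an algebra $(X,a)$ to an algebra $(Y,y)$ is a solution of
\[ f \circ a \;=\; y \circ F(f). \]
For the candidate $X = \mu F$, this equation forces the forward part of $f$ to
be a certain map $h$. Now the right-hand side makes sense for every morphism
$f : Z \to Y$ with forward part $h$, and it is natural in $Z$. A recursive
equation whose body is uniform in the domain of the recursive call is known as
a \emph{Mendler iteration}, and it has a unique solution when the unknown
ranges over a representable functor. Here that functor is represented by
$h^*Y$, by the very definition of a container morphism. For $\nu F$ the
corresponding functor is represented by $\Pi_h Y$, by the definition of
$\Pi_h$.

\subsection{Related work}

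\subparagraph*{The original proof}
The proof in~\cite[\S 3.2]{PP26} spells out the case of $\mu F$ in six
diagrams. It forms a cube of pullbacks, uses the preservation of cartesian
morphisms to extract a coalgebra in a slice, and compares two composites of
container morphisms for uniqueness. The other cases are left to analogy. We
write out all three. The analogy takes some care, since the case of $\nu F$
relies on dependent products in a way that the case of $\mu F$ does not
(\Cref{ex:compact}).

\subparagraph*{Fixpoints in total categories}
Algebras for functors lifted along a fibration were studied by Hermida and
Jacobs~\cite{HJ98}, and there are several theorems that build fixpoints from
the base and then a fibre. See~\cite{DCS23} for posetal fibres, and
\cite[\S 6.10]{LV23} for split fibrations in which reindexing preserves the
relevant initial algebras.

The closest work is that of Kori, Hasuo and Katsumata. For an arbitrary
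fibration, they record that the algebras of a lifted functor are fibred over
the algebras in the base (following~\cite{HCKJ13}), that an initial object in
the fibre over an initial algebra is initial, and that this fibre is itself a
category of algebras~\cite[Propositions 3.2 and 3.3, Lemma 3.4]{KHK21}. The
theorem of Pradic and Price can be deduced from these three results and their
duals, once containers are known to be both fibred and opfibred over shapes.
That is the shortest route we could assemble from the literature.

We replace the three results by one application of the Yoneda lemma. Unfolding
that application would recover the reindexed algebra used in~\cite{KHK21} and
in~\cite{PP26}. The saving is that we never have to construct this algebra by
lifting, or to match its homomorphisms with those of $F$. Cartesian lifts,
opcartesian lifts and fibrations of algebras all drop out of the argument.

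\subparagraph*{Mendler iteration}
Our only lemma is not new. The recursion scheme is Mendler's~\cite{Mendler91},
and its reduction to ordinary iteration by the Yoneda lemma can be found in
Uustalu and Vene~\cite{UV99}. Using it across an adjunction, as we do with
$h^* \dashv \Pi_h$, is the idea behind the generalised folds of Bird and
Paterson~\cite{BP99}. Our contribution is to observe that the homomorphism
equations for containers already have this form.

\subsection{Plan of the paper}

\Cref{sec:background} fixes definitions and proves the lemma.
\Cref{sec:fixpoints} states and proves the theorem. \Cref{sec:hypotheses}
contains two examples about the hypotheses, on which the proof does not depend.

\section{Background}
\label{sec:background}

\subsection{Category theory}

An algebra for $G : \cD \to \cD$ is a morphism $x : GX \to X$, and a
homomorphism from $(X,x)$ to $(R,r)$ is an $f : X \to R$ with
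$f \circ x = r \circ Gf$. Coalgebras are dual. By Lambek's lemma, the structure
map of an initial algebra or of a terminal coalgebra is invertible.

For a contravariant set-valued functor $H$ we write $f \cdot v$ for $H(v)(f)$,
and for a covariant one we write $v \cdot f$. In our applications the dot is
composition.

\begin{lemma}[Mendler iteration]
\label{lem:mendler}
Let $G$ be an endofunctor of a category $\cD$.
\begin{enumerate}
\item Let $(X,x)$ be an initial $G$-algebra, let $H : \cD^\op \to \Set$ be
representable, and let $\Phi : H(Z) \to H(GZ)$ be natural in $Z$, that is,
$\Phi(f \cdot v) = \Phi(f) \cdot Gv$. Then exactly one $f \in H(X)$ satisfies
$f \cdot x = \Phi(f)$.
\item Let $(X,x)$ be a terminal $G$-coalgebra, let $H : \cD \to \Set$ be
representable, and let $\Phi : H(Z) \to H(GZ)$ be natural in $Z$, that is,
$\Phi(v \cdot f) = Gv \cdot \Phi(f)$. Then exactly one $f \in H(X)$ satisfies
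$x \cdot f = \Phi(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume $H = \cD(-,R)$. Naturality gives
$\Phi(f) = \Phi(\id_R) \circ Gf$, so the equation says that $f$ is a
homomorphism to $(R, \Phi(\id_R))$. Item (2) is (1) in $\cD^\op$.
\end{proof}

\subsection{Polynomial functors and containers}

Let $\cC$ be locally cartesian closed. Thus it has finite limits, and each
$\varphi : I \to J$ gives adjunctions
$\Sigma_\varphi \dashv \varphi^* \dashv \Pi_\varphi$ between $\cC/I$ and
$\cC/J$. We choose pullbacks so that $\id^*$ is the identity. A functor between
slices is \emph{polynomial} if it is isomorphic to some $\Sigma_u \Pi_p t^*$;
this covers endofunctors of $\cC \cong \cC/1$. We say that $\cC$ has
\emph{dependent $\cW$-types and $\cM$-types} if every polynomial endofunctor of
every slice has an initial algebra and a terminal coalgebra.\footnote{As
in~\cite[\S 2.2 and \S 2.4]{PP26}, this condition involves $\Pi_p$ for every
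$p$, so it presupposes local cartesian closure. The latter is also a standing
assumption of~\cite[\S 3]{PP26}.}

A \emph{container} of shape $I$ is an object $P$ of $\cC/I$. If $Q$ has shape
$J$, a morphism $P \to Q$ is a pair $(\varphi,\psi)$ of a \emph{forward part}
$\varphi : I \to J$ and a \emph{backward part} $\psi : \varphi^* Q \to P$ in
$\cC/I$. Leaving the canonical isomorphisms between iterated pullbacks
implicit, composition is
\[ (\varphi',\psi') \circ (\varphi,\psi) \;=\;
   (\varphi' \circ \varphi,\; \psi \circ \varphi^*\psi'). \]
This defines a category $\Cont(\cC)$, in which a morphism is invertible when
both of its parts are. Shapes and forward parts give a functor
$\shape : \Cont(\cC) \to \cC$. We abbreviate $\shape(f)$ to $f_0$.

The containers of shape $I$ and the morphisms with forward part $\id_I$ form
the \emph{fibre} $\cE_I = (\cC/I)^\op$. Write $\Hom_\varphi(P,Q)$ for the set
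of morphisms $P \to Q$ with forward part $\varphi$. By definition this is
$(\cC/I)(\varphi^*Q,P) \cong (\cC/J)(Q,\Pi_\varphi P)$. In terms of fibres,
\begin{equation}
\label{eq:rep}
\cE_I(P,\varphi^*Q) \;\cong\; \Hom_\varphi(P,Q) \;\cong\; \cE_J(\Pi_\varphi P, Q),
\end{equation}
naturally in $P \in \cE_I$ and $Q \in \cE_J$. So $\Hom_\varphi$ is
representable in each argument.

\section{Fixpoints of fibred polynomial functors}
\label{sec:fixpoints}

\subsection{The functors}

\begin{definition}[{\cite[\S 3.1]{PP26}}]
\label{def:fibpoly}
An endofunctor $F$ of $\Cont(\cC)$ is \emph{fibred polynomial} if
\begin{enumerate}
\item $\shape \circ F = F_0 \circ \shape$ for a polynomial functor
$F_0 : \cC \to \cC$;
\item for each $I$, the restriction $\cE_I \to \cE_{F_0 I}$ of $F$ is the
opposite of a polynomial functor $F_I : \cC/I \to \cC/F_0 I$;
\item $F$ preserves \emph{cartesian} morphisms, meaning those whose backward
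part is invertible.
\end{enumerate}
\end{definition}

\subsection{Their fixpoints}

\begin{theorem}[{Pradic and Price~\cite[\S 3.2]{PP26}}]
\label{thm:main}
Let $\cC$ be a lextensive category with dependent $\cW$-types and $\cM$-types.
Every fibred polynomial endofunctor $F$ of $\Cont(\cC)$ has
\begin{itemize}
\item an initial algebra $\mu F$;
\item a terminal coalgebra $\nu F$;
\item an invertible coalgebra $(k,\psi) : \zeta F \to F(\zeta F)$ such that
$k : K \to F_0K$ is a terminal $F_0$-coalgebra and $(\zeta F,\psi^{-1})$ is a
terminal coalgebra for the induced endofunctor $k^* F_K$ of
$\cC/K$.\footnote{In~\cite{PP26} the last condition is phrased in $\cC/F_0K$,
which the equivalence $k^*$ identifies with $\cC/K$.}
\end{itemize}
\end{theorem}

All three cases begin by replacing $F$ with an isomorphic endofunctor of a
single fibre.

\begin{proof}
Let $k : K \to F_0K$ be either the inverse of an initial $F_0$-algebra or a
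terminal $F_0$-coalgebra. Both exist since $F_0$ is polynomial, and both are
isomorphisms. As $k^* \cong \Sigma_{k^{-1}}$, the endofunctor $k^*F_K$ of
$\cC/K$ is polynomial. Hence its opposite $G : \cE_K \to \cE_K$ has an initial
algebra and a terminal coalgebra. The isomorphisms of containers
\[ \kappa_Z \;=\; (k,\id) \;:\; GZ \longrightarrow FZ \qquad (Z \in \cE_K) \]
are natural in $Z$: for $v = (\id,\chi) : Z \to Z'$, both $Fv \circ \kappa_Z$
and $\kappa_{Z'} \circ Gv$ equal $(k, k^*F_K\chi)$.

\subparagraph*{The initial algebra}
Take $(K,k^{-1})$ to be the initial $F_0$-algebra and $(X,x)$ the initial
$G$-algebra. A homomorphism from $\mu F := (X, x \circ \kappa_X^{-1})$ to an
$F$-algebra $(Y,y)$ is a morphism $f : X \to Y$ such that
\begin{equation}
\label{eq:mu}
f \circ x \;=\; y \circ Ff \circ \kappa_X.
\end{equation}
On shapes this reads $f_0 = y_0 \circ F_0 f_0 \circ k$, which has a unique
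solution $h$ by initiality of $K$. So every solution of~\eqref{eq:mu} lies in
$\Hom_h(X,Y)$. Moreover, because $h = y_0 \circ F_0h \circ k$, the formula
$\Phi(f) = y \circ Ff \circ \kappa_Z$ defines maps
\[ \Phi : \Hom_h(Z,Y) \longrightarrow \Hom_h(GZ,Y), \]
which are natural in $Z \in \cE_K$ since $\kappa$ is. The functor $\Hom_h(-,Y)$
is representable by~\eqref{eq:rep}. By \Cref{lem:mendler}(1), equation
\eqref{eq:mu} has exactly one solution.

\subparagraph*{The terminal coalgebra}
Take $(K,k)$ to be the terminal $F_0$-coalgebra and $(X,x)$ the terminal
$G$-coalgebra. A homomorphism from an $F$-coalgebra $(Y,y)$ to
$\nu F := (X,\kappa_X \circ x)$ is a morphism $f : Y \to X$ such that
\begin{equation}
\label{eq:nu}
x \circ f \;=\; \kappa_X^{-1} \circ Ff \circ y.
\end{equation}
On shapes this reads $f_0 = k^{-1} \circ F_0f_0 \circ y_0$, which has a unique
solution $h$ by terminality of $K$. So every solution of~\eqref{eq:nu} lies in
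$\Hom_h(Y,X)$, and $\Phi(f) = \kappa_Z^{-1} \circ Ff \circ y$ defines maps
\[ \Phi : \Hom_h(Y,Z) \longrightarrow \Hom_h(Y,GZ), \]
which are natural in $Z \in \cE_K$ since $\kappa^{-1}$ is. The functor
$\Hom_h(Y,-)$ is representable by~\eqref{eq:rep}. By \Cref{lem:mendler}(2),
equation \eqref{eq:nu} has exactly one solution.

\subparagraph*{The third fixpoint}
Keep the terminal $F_0$-coalgebra $(K,k)$, and let $(\zeta F,\xi)$ be the
terminal coalgebra of $k^*F_K$. By Lambek's lemma $\xi$ is invertible, and
$(k,\xi^{-1}) : \zeta F \to F(\zeta F)$ is the required isomorphism.
\end{proof}

\section{What the hypotheses are for}
\label{sec:hypotheses}

The proof uses neither coproducts in $\cC$ nor the third clause of
\Cref{def:fibpoly}, so \Cref{thm:main} holds without them. Dropping that clause
does admit more functors.

\begin{example}
Let $F$ send $(A_i)_{i : I}$ to the container of shape $1$ given by
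$\prod_{i : I} A_i$, the problem of answering every question at once. It sends
$(\varphi,\psi)$ to the morphism with backward part
$s \mapsto (\psi_i(s_{\varphi(i)}))_{i : I}$. Then $F_0$ is constant and
$F_I = \Pi_{I \to 1}$, so both are polynomial. In $\Set$, however, $F$ sends a
cartesian morphism $(2)_{i : 1} \to (2)_{i : 2}$ to a morphism with backward
part $2^2 \to 2$, which cannot be invertible.
\end{example}

Besides entering the definition of polynomial functors, dependent products are
used exactly once, to represent $\Hom_h(Y,-)$. Containers make sense in any
category with pullbacks, but in that generality the construction of $\nu F$ can
fail, even if $F$ preserves cartesian morphisms and both steps can be carried
out.

\begin{example}
\label{ex:compact}
In the lextensive category of compact Hausdorff spaces, let $F$ send $A \to I$
to $I + A \to I$. It preserves cartesian morphisms by extensivity. Since $F_0$
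is the identity, the first step gives $K = 1$. The second gives the initial
algebra of $1 + (-)$, which is the Stone--\v{C}ech compactification
$\beta\bbN$.

Let $\Ninfty$ be the one-point compactification of $\bbN$, and let
$d : \Ninfty \to \Ninfty$ be the predecessor map, fixing $0$ and $\infty$. The
first projection $\Ninfty^2 \to \Ninfty$ carries an $F$-coalgebra with forward
part the identity and backward part given by $i \mapsto (i,i)$ and
$(i,j) \mapsto (i,d(j))$. A homomorphism from it to the candidate $\beta\bbN$
would yield a continuous $g : \Ninfty \times \beta\bbN \to \Ninfty$ with
$g(i,n) = d^n(i)$ for $n \in \bbN$. Fix $u \in \beta\bbN \setminus \bbN$.
Continuity in the second argument forces $g(i,u) = 0$ for finite $i$ and
$g(\infty,u) = \infty$, contradicting continuity in the first. So the candidate
is not terminal.
\end{example}

\end{document}
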